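\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}\newcommand{\Oo}{\mathcal O}
\newcommand{\Vv}{\mathcal V}\newcommand{\Ss}{\mathcal S}
\newcommand{\Aa}{\mathcal A}\newcommand{\Bb}{\mathcal B}
\newcommand{\eps}{\varepsilon}\newcommand{\perf}{\mathrm{perf}}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}

\title{Differential Transcendence for the Square Lattice Random-Cluster Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the isotropic random-cluster (Potts) model on the square lattice, in
zero field and at a fixed value of $q$. We prove that its free energy satisfies
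no algebraic differential equation in the temperature unless $q$ is an algebraic
integer. We also prove that its partition function per site is not D-finite
unless $q-2$ is an algebraic unit; this covers every integer $q\ge4$. Both
results come from a reduction modulo a prime that leads to modular forms.
\end{abstract}

\section{Introduction}\label{intro}

We study the random-cluster model \cite{FK}, whose partition function on a
finite set $X\subset\ZZ^2$ is
\begin{equation}\label{FKsum}
\sum_{A\subset E(X)}v^{|A|}q^{k(A)} .
\end{equation}
Here $E(X)$ is the set of nearest neighbor edges with both ends in $X$, and
$k(A)$ is the number of connected components of the graph $(X,A)$. For a
positive integer $q$ and $v=e^{\beta}-1$, the sum \eqref{FKsum} is the partition
function of the $q$-state Potts model at inverse temperature $\beta$.

For $q=1$ the free energy is trivial, and for $q=2$ it was found by Onsager
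\cite{Ons}. For general $q$ it is known at special temperatures, such as the
self-dual one \cite{Bax}, and it is an old problem whether it has a closed form
as a function of $v$. A precise version of the problem uses differential
equations. A function is \textit{D-finite} if it satisfies a nonzero linear
differential equation with polynomial coefficients. It is \textit{differentially
algebraic} if it satisfies a nonzero polynomial differential equation, and
\textit{differentially transcendental} otherwise. Onsager's free energy is
D-finite. The partition function per site of hard hexagons is algebraic
\cite{Joy}. The generating function of the Potts model on random planar maps is
differentially algebraic for general $q$ \cite{BBM}.

The known obstructions to such equations mostly use a second coupling. Guttmann
and Enting \cite{GE} proposed a test based on the poles of anisotropic
expansions, and Rechnitzer \cite{Rec} turned it into a proof for self-avoiding
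polygons. The work closest to ours is the recent paper of Li, Li, Qi and Sun
\cite{LLQS} on the Ising model on the cubic lattice. They prove differential
transcendence for anisotropic couplings. At low temperature they use extremal
droplets, following Luo and Tian, who treated a nonzero magnetic field (see
\cite[Section~1]{LLQS}). For isotropic couplings they prove that the partition
function per site is not D-finite, by reducing modulo two and finding an Igusa
tower. Extremal droplets and Igusa towers are both used below, and we owe these
ideas to that work.

Those droplet arguments rest on a degree that grows quadratically with the
order of the expansion, which is too fast for a solution of a differential
equation (compare \cite{SS}). In the isotropic model \eqref{FKsum} nothing grows
so fast: at order $n$ the degree in $q$ is at most $n/2$. We use instead the
number of \textit{nearly} extremal droplets. We show that, in a $p$-adic limit,
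their generating function would have to satisfy the linearization of any
equation for the free energy. Modulo $p$ this generating function is a quotient
of Euler products, and the theory of $p$-adic modular forms excludes it.

The paper is organized in the following way. Subsection~\ref{Ss1.1} defines the
partition function per site as a power series, and subsection~\ref{Ss1.2}
computes its nearly extremal coefficients. Subsection~\ref{Ss1.3} recalls the
facts on modular forms that we need. In section~\ref{modp} we give a condition
that a linear equation imposes on the reduction of a solution modulo $p$, and
we show that two explicit series violate it for every $p$.

The main results are in section~\ref{main}. Theorem~\ref{Tnon} states that the
free energy is differentially transcendental whenever $q$ is not an algebraic
integer, for instance for $q=1/2$ or $q=3/2$. We know of no earlier result of
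this kind for the isotropic model at a fixed $q$. For integer $q$ we do not
settle the question for the free energy. Theorem~\ref{Tint} gives a weaker
statement, which includes all integers $q\ge4$: the partition function per site
is not D-finite, and the internal energy is transcendental.

\subsection{Partition function per site}\label{Ss1.1}

Put $v=qw$. Then \eqref{FKsum} equals $q^{|X|}Z_X$, where
\[
Z_X=\sum_{A\subset E(X)}w^{|A|}q^{c(A)},\qquad c(A)=|A|-|X|+k(A).
\]
The integer $c(A)$ is the number of independent cycles of $A$. A
\textit{polymer} is a finite connected subgraph of the lattice with $e\ge1$
edges. If it has $\nu$ vertices, we put $c=e-\nu+1$ and give it the weight
$w^eq^c$. Thus $Z_X$ is the sum of the products of the weights over all families
of vertex-disjoint polymers in $X$. It is convenient to change variables:
\begin{equation}\label{vars}
w=x\eps,\qquad q=\eps^{-2},\qquad w^eq^c=x^e\eps^d,\qquad d:=e-2c=2\nu-e-2 .
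\end{equation}

Suppose that the smallest rectangle containing the polymer has $a+1$ columns and
$b+1$ rows of vertices. Each of these rows and columns meets the polymer. Hence
there are at most $\nu-(b+1)$ horizontal and at most $\nu-(a+1)$ vertical edges.
Also, the rectangle has $ab$ independent cycles. Therefore
\begin{equation}\label{iso}
d\ge a+b\ge1,\qquad c\le ab,\qquad e=d+2c\le d+\tfrac12d^2 .
\end{equation}

Let $\Ss$ be the set of formal series with integer coefficients in the monomials
$x^e\eps^d$ such that
\[
1\le d\le e\le d+\tfrac12d^2,\qquad e\equiv d \pmod 2 .
\]
Let $\Ss_2\subset\Ss$ consist of the series whose monomials also satisfy $d\ge2$
and $e\le\frac12d^2+1$. If $d=d_1+d_2$ with $d_1,d_2\ge1$, then
$d+\frac12(d_1^2+d_2^2)\le\frac12d^2+1$. So $\Ss\cdot\Ss\subset\Ss_2$, and
$1+\Ss$ is a subgroup of the multiplicative group $1+w\ZZ[q][[w]]$. By
\eqref{iso} it contains every $Z_X$.

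\begin{lemma}\label{LG}
There is a series $G=G_q(w)\in1+\Ss$ such that
\[
\log G=\lim_{N\to\infty}N^{-2}\log Z_{\{1,\dots,N\}^2}
\]
coefficientwise. Modulo $\Ss_2$, the series $G-1$ is the sum of the weights of
all polymers, taken up to translation.
\end{lemma}

\begin{proof}
For $y\in X$ let $R(X,y)=Z_X/Z_{X\setminus\{y\}}$. Separating the polymer
through $y$ gives
\begin{equation}\label{rec}
R(X,y)=1+\sum_{y\in\gamma\subset X}x^{e(\gamma)}\eps^{d(\gamma)}\,
\frac{Z_{X\setminus\gamma}}{Z_{X\setminus\{y\}}}\,.
\end{equation}
The last quotient is a product of factors $R(X',y')^{-1}$, where $y'$ is a vertex
of $\gamma$ and $X'$ is $X$ with some vertices of $\gamma$ removed. By induction
on $n$, the class of $R(X,y)$ modulo $x^{n+1}$ depends only on the part of $X$
within graph distance $n$ of $y$.

We may therefore define $G=R(X_0,0)$, where $X_0$ is the set of points that are
lexicographically at most $0$. Adding the points of the square in lexicographic
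order, we write $Z_{\{1,\dots,N\}^2}$ as a product of $N^2$ ratios. Modulo
$x^{n+1}$, all but $O(nN)$ of them equal $G$, and the others lie in a finite set
independent of $N$. This gives the limit. The last assertion follows from
\eqref{rec}, since each translation class contains exactly one polymer with
largest vertex $0$.
\end{proof}

We call $G_q$ the \textit{partition function per site} and $\log G_q$ the
\textit{free energy}. For fixed $q\ne0$ the cluster expansion converges for small
$|v|$ (see, e.g., \cite{Sok}), and the thermodynamic free energy of \eqref{FKsum}
is there equal to $\log q+\log G_q(v/q)$. The internal energy is $G_q'/G_q$, up
to a rational factor. Our proofs use only the formal series.

\subsection{Nearly extremal droplets}\label{Ss1.2}

Set
\begin{equation}\label{defB}
\Pi(u)=\prod_{n\ge1}(1-u^n),\qquad \vartheta(u)=\sum_{k\in\ZZ}u^{k^2},\qquad
B(u)=\frac{\vartheta(u)}{\Pi(u)^4}=1+6u+22u^2+\cdots .
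\end{equation}
Write $G=\sum_ng_n(\eps)x^n$ with $g_n\in\ZZ[\eps]$. Let $n_L=2L+2L^2$, the
number of edges of a square of side $L$. The count in the next proof is the
familiar one for polyominoes of minimal perimeter; see \cite{Kur}.

\begin{lemma}\label{Lcorner}
Fix $m\in\ZZ$. For all large $L$ the polynomial $g_{n_L+m}(\eps)$ is divisible by
$\eps^{2L}$, and its coefficient of $\eps^{2L}$ equals the coefficient of $x^m$
in $B(x^{-2})$.
\end{lemma}

\begin{proof}
Monomials of $\Ss$ with $d<2L$ have $e<2L^2$, and monomials of $\Ss_2$ with
$d=2L$ have $e\le2L^2+1$. This gives the divisibility. By Lemma~\ref{LG}, it also
shows that the coefficient in question is the number of polymers, up to
translation, with $d=2L$ and $e=n_L+m$. By \eqref{iso} there are none unless
$m=-2j$ with $j\ge0$, and then $c=L^2-j$.

If $a+b<2L$, then $ab\le L^2-L<c$ for $L>j$, which contradicts \eqref{iso}. Hence
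$a=L+k$ and $b=L-k$ with $k^2\le j$. Equality in $d\ge a+b$ means that the
polymer meets each row and each column in a single path. In particular it is
determined by its vertices. The number of vertices of the rectangle that it
misses is
\[
(a+1)(b+1)-\nu=ab-c=j-k^2 .
\]
For large $L$ the polymer thus contains a full row and a full column. Since all
its rows and columns are intervals, the missing vertices form four Young diagrams
placed at the four corners. Conversely, for large $L$, the removal of any four
such diagrams of total size $j-k^2$ leaves a polymer of the required kind.
Summing over $k$, we get the coefficient of $u^j$ in \eqref{defB}.
\end{proof}

\subsection{$p$-adic modular functions}\label{Ss1.3}

Let $p$ be any prime, and let $\Oo$ be the $p$-adic completion of $\ZZ_p((u))$.
A bar denotes reduction to the residue field. A \textit{coordinate} is a series
$t\in u+u^2\ZZ_p[[u]]$; the ring $\Oo$ is also the completion of $\ZZ_p((t))$.
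Given a coordinate, we put
\[
\varphi_t\Bigl(\sum a_nt^n\Bigr)=\sum a_nt^{pn},\qquad
U_t\Bigl(\sum a_nt^n\Bigr)=\sum a_{pn}t^{n}.
\]
Modular forms are identified with their expansions in $u=e^{2\pi i\tau}$. Let
$\Gamma=1+4p\ZZ_p$.

\begin{theorem}\label{TK}{\bf(see \cite[Chapter V]{Katz}, \cite{Igu})}
There are a $\ZZ_p$-subalgebra $V\subset\Oo$ with $V\cap p\Oo=pV$, and an action
of $\Gamma$ on $V$ by $\ZZ_p$-algebra automorphisms, with these properties.
\begin{itemize}
\item The domain $V/pV$ has transcendence degree one over $\FF_p$, and each of
its elements is fixed by an open subgroup of $\Gamma$.
\item The map $\varphi_u$ preserves $V$ and commutes with $\Gamma$.
\item Every modular form of integer weight $k$ on $\Gamma_1(4p)$ with integer
coefficients lies in $V$, and $\gamma\in\Gamma$ multiplies it by $\gamma^k$.
\end{itemize}
\end{theorem}

Here $V$ is Katz's ring of generalized $p$-adic modular functions, of tame level
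$\Gamma_1(4)$ for odd $p$ and of tame level one for $p=2$. Let $\Vv$ be the
closure in $\Oo$ of the localization of $V$ at $pV$. It is a complete discrete
valuation ring with uniformizer $p$, and its residue field $I$ is the fraction
field of $V/pV$. The commuting actions of $\Gamma$ and $\varphi_u$ extend to
$\Vv$, and every element of $I$ has an open stabilizer. We say that $f\in\Vv$
has \textit{weight} $k$ if each $\gamma\in\Gamma$ multiplies it by $\gamma^k$.

\section{Linear equations and reduction modulo a prime}\label{modp}

Throughout, $D$ is the Euler operator in the variable at hand, so that
$Dt^n=nt^n$.

\begin{definition}
The sections of $h=\sum h_nt^n\in\FF_p[[t]]$ are the series
\[
h_{k,i}=\sum_{n\equiv i\ (\mathrm{mod}\ p^k)}h_nt^n,\qquad k\ge0,\quad 0\le i<p^k .
\]
We say that $h$ has finite rank if its sections span a finite-dimensional vector
space over $\FF_p(t)$.
\end{definition}

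Let $\KK$ be a finite extension of $\QQ_p$. Let $T$ be the ring of power series
in $x$ over $\KK$ whose coefficients tend to zero. Let $\Bb$ be the space of
two-sided series $\sum_{m\in\ZZ}b_mx^m$ with bounded coefficients in $\KK$. Then
$T$ is an integral domain, $\Bb$ is a $T$-module, and $D$ acts on both, with the
Leibniz rule.

\begin{lemma}\label{Lrank}
Let $b\in\Bb$ have coefficients of absolute value at most one, and suppose that
\[
\sum_{i=0}^rA_iD^ib=0,\qquad A_i\in T,\quad A_r\ne0 .
\]
If $\bar b=h(x^2)$ or $\bar b=h(x^{-2})$ with $h\in\FF_p[[t]]$, then $h$ has
finite rank.
\end{lemma}

\begin{proof}
Let $M=\sum_{i<r}T\,D^ib$. The equation gives $A_rDM\subset M$. By induction on
the degree, for every $\pi\in\QQ[X]$ there is $N$ with $A_r^N\pi(D)b\in M$. Since
$M$ has $r$ generators over a domain, any $r+1$ series $\pi_j(D)b$ satisfy a
nontrivial linear relation over $T$.

By Lucas' theorem, the function $m\mapsto\binom{m-i-1}{p^k-1}$ on $\ZZ$ is
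congruent modulo $p$ to the indicator of the class of $i$ modulo $p^k$. Hence
each section of $h$, evaluated at $t=x^{\pm2}$, is the reduction of $\pi(D)b$ for
some integer-valued polynomial $\pi$.

Take $r+1$ sections and a relation between the corresponding series. Scale it so
that the largest absolute value of a coefficient of the multipliers is one, and
reduce. We obtain a nontrivial relation between the sections, whose multipliers
are polynomials in $x$ over the residue field. Expanding in a basis of that field
over $\FF_p$, and separating even and odd powers of $x$, we get a nontrivial
relation over $\FF_p(t)$.
\end{proof}

We now show that finite rank modulo $p$ restricts the logarithmic derivative
modulo all powers of $p$. Fix a coordinate $t$, and write $\varphi=\varphi_t$ and
$U=U_t$. We recall the standard map to Witt vectors \cite[Section 17.6]{Haz}. For
$f\in\Oo$ there are unique $f_0,f_1,\ldots\in\Oo$ with
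\begin{equation}\label{ghost}
\sum_{j=0}^np^jf_j^{\,p^{n-j}}=\varphi^n(f),\qquad n\ge0 .
\end{equation}
We call $\bar f_0,\bar f_1,\ldots\in\FF_p((t))$ the \textit{digits} of $f$. The
map $\iota(f)=(\bar f_0,\bar f_1,\dots)$ is an injective ring homomorphism into
$W(\FF_p((t))^{\perf})$, where $\perf$ denotes the perfect closure. It sends $t$
to the Teichm\"uller vector $[\bar t\,]$. The map $\varphi$ raises each digit to
the power $p$. The first $k$ digits depend only on $f$ modulo $p^k$, and
$\iota(f^{p^k})\equiv[\bar f\,]^{p^k}$ modulo $p^k$.

Every $H\in1+t\ZZ[[t]]$ can be written as $\prod_{n\ge1}(1-t^n)^{-a_n}$ with
$a_n\in\ZZ$. The coefficient of $t^m$ in $DH/H$ is then $\sum_{n\mid m}na_n$.
Consequently the series
\begin{equation}\label{star}
H^*:=\sum_{m\ge1}\Bigl(\sum_{n\mid mp^\infty}na_n\Bigr)t^m\in\ZZ_p[[t]]
\qquad\text{satisfies}\qquad H^*\equiv U^k\Bigl(\frac{DH}H\Bigr)\pmod{p^k}
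\end{equation}
for all $k$. The inner sum runs over the $n$ that divide $mp^k$ for some $k$.

\begin{lemma}\label{Lwitt}
If $\bar H$ has finite rank, then there is a finitely generated subfield $F$ of
$\FF_p((t))$ such that all digits of $H^*$ lie in $F^{\perf}$.
\end{lemma}

\begin{proof}
Let $F$ be generated over $\FF_p(t)$ by the quotients $\bar H_{k,i}/\bar H$. It is
finitely generated, because $\bar H$ has finite rank. Fix $k\ge1$, put
$Q=p^{2k}$, and write
\[
\bar H=\sum_{i=0}^{Q-1}t^ih_i^{\,Q},\qquad h_i\in\FF_p[[t]],\quad h_0(0)=1 .
\]
Then $(h_i/h_0)^Q=t^{-i}\bar H_{2k,i}/\bar H_{2k,0}\in F$. Choose lifts $r_i$ of
$h_i/h_0$ and $\tilde h$ of $h_0$ in $\ZZ_p[[t]]$, and set
\[
X_i=\varphi^k(r_i)^{p^k},\qquad P=\sum_it^iX_i,\qquad P_1=\sum_ii\,t^iX_i .
\]
The series $P$ is a unit, and $H=P\,\varphi^{2k}(\tilde h)\,(1+pY)$ for some
$Y\in\ZZ_p[[t]]$.

Let $\sigma=\varphi^kU^k$ be the operator that keeps the exponents divisible by
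$p^k$. Modulo $p^k$, the operator $D$ kills every series in $t^{p^k}$, and
$\sigma D$ kills all of $\ZZ_p[[t]]$. Since $\log(1+pY)\in\ZZ_p[[t]]$, we get
$\sigma(DH/H)\equiv\sigma(P_1/P)$. Moreover $P^Q\equiv\varphi^k(P)^{p^k}$ modulo
$p^k$, and the latter is a series in $t^{p^k}$. Hence
\begin{equation}\label{proj}
\varphi^k(H^*)\equiv\sigma\Bigl(\frac{DH}H\Bigr)
\equiv P^{-Q}\,\sigma\bigl(P_1P^{Q-1}\bigr)\pmod{p^k}.
\end{equation}
The $X_i$ are series in $t^{p^k}$, so $\sigma(P_1P^{Q-1})$, like $P$, is a
polynomial in $t$ and the $X_i$ with integer coefficients. Now
$\iota(X_i)\equiv[(h_i/h_0)^Q]$ modulo $p^k$. Therefore the image under $\iota$ of
the right side of \eqref{proj} is congruent to an element of $W(F^{\perf})$. The
first $k$ digits of $\varphi^k(H^*)$, and so those of $H^*$, lie in $F^{\perf}$.
As $k$ is arbitrary, the lemma follows.
\end{proof}

The digits of a modular function of positive weight behave in the opposite way.

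\begin{lemma}\label{Lweight}
Suppose that $\varphi_t$ preserves $\Vv$ and commutes with $\Gamma$. Let
$f\in\Vv$ have weight $k\ge1$. If all digits of $f$ lie in $F^{\perf}$ for a
finitely generated field $F\subset\FF_p((t))$, then $f=0$.
\end{lemma}

\begin{proof}
Since $\Vv\cap p\Oo=p\Vv$, relation \eqref{ghost} shows that the $f_j$ lie in
$\Vv$ and depend $\Gamma$-equivariantly on $f$. Thus the digits lie in $I$, and
each has a $p^m$th power in $F\cap I$ for some $m$. The field $F\cap I$ is a
subfield of a finitely generated field, so it is finitely generated. Hence it is
fixed pointwise by an open subgroup of $\Gamma$. This subgroup fixes all the
digits, and so it fixes $f$, because $\iota$ is injective. It contains an element
with $\gamma^k\ne1$. Therefore $f=0$.
\end{proof}

\subsection{The droplet series}

\begin{proposition}\label{PB}
For every prime $p$, the reduction of the series $B$ in \eqref{defB} does not
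have finite rank.
\end{proposition}

\begin{proof}
We use the coordinate $t=u$. Let
\[
S(u)=\sum_{m\ge1}\Bigl(\sum_{n\mid m,\ p\nmid n}n\Bigr)u^m,\qquad
\mathcal E(u)=p-1+24\,S(u).
\]
The series $\mathcal E$ is the Eisenstein series of weight two on $\Gamma_0(p)$.
By \eqref{star}, $(\Pi^{-1})^*=S/(1-p)$.

Let $p$ be odd. Jacobi's triple product gives
$B(u)=\Pi(u)^{-6}\Pi(u^2)^5\Pi(u^4)^{-2}$. Taking $H=B$, we obtain
\[
(1-p)H^*=6S(u)-10S(u^2)+8S(u^4).
\]
So $24(1-p)H^*$ differs by an integer from
$f=6\mathcal E(u)-10\mathcal E(u^2)+8\mathcal E(u^4)$. If $p=2$, then
$\bar\vartheta=1$. In this case we take $H=\Pi^{-4}$, and the same holds with
$f=4\mathcal E$.

In both cases $\bar H=\bar B$, and $f$ is a nonzero form of weight two on
$\Gamma_0(4p)$ with integer coefficients. If $\bar B$ had finite rank,
Lemma~\ref{Lwitt} would put $\iota(H^*)$, and hence $\iota(f)$, in the ring
$W(F^{\perf})$ with $F$ finitely generated. This contradicts Theorem~\ref{TK} and
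Lemma~\ref{Lweight}.
\end{proof}

\subsection{The Onsager series}

For $q=2$ the factor $2^{c(A)}$ counts the subsets of $A$ with all degrees even.
Hence $Z_X=(1+w)^{|E(X)|}\sum_Cy^{|C|}$, where $C$ runs over the even subgraphs
and $y=w/(1+w)$. Onsager's formula \cite{Ons} then reads
\begin{equation}\label{onsager}
\frac{G_2(w)^2}{(1+w)^4(1+y^2)^2}=\Omega(s^2),\qquad
s=\frac{y(1-y^2)}{(1+y^2)^2},
\end{equation}
where
\[
\Omega(z)=\exp\Bigl(-\sum_{n\ge1}\binom{2n}n^2\frac{z^n}{2n}\Bigr).
\]
Since $s\in w+w^2\ZZ[[w]]$, we have $\ZZ[[s]]=\ZZ[[w]]$. In particular
$\Omega\in1+z\ZZ[[z]]$.

\begin{proposition}\label{PO}
For every prime $p$, the reduction of $\Omega$ does not have finite rank.
\end{proposition}

\begin{proof}
We have $1-2D\Omega/\Omega=K(z):=\sum_{n\ge0}\binom{2n}n^2z^n$. Jacobi's inversion
of the elliptic integral \cite[Chapter 2]{BB} states that
\[
K(z)=\vartheta(u)^2\qquad\text{for}\qquad
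z=\frac{u\,\bigl(\sum_{n\ge0}u^{n(n+1)}\bigr)^4}{\vartheta(u)^4}=u-8u^2+\cdots .
\]
The numerator and the denominator of $z$ are forms of weight two on
$\Gamma_0(4)$, and $\vartheta^2$ is a form of weight one on $\Gamma_1(4)$. Thus
$z$ is a coordinate, it lies in $\Vv$ and is fixed by $\Gamma$, and $K\in\Vv$ has
weight one.

The field $I$ is algebraic over $\FF_p(z)$. It is separable over it, because
$\FF_p((z))$ is. So $\Vv$ is the completion of an unramified extension of the
completion $R$ of $\ZZ_p[z]_{(p)}$. By Hensel's lemma, $\varphi_z|_R$ has a unique
continuous extension $\Vv\to\Oo$ that lifts the $p$th power map of $I$, and this
extension takes values in $\Vv$. Uniqueness shows that $\varphi_z$ preserves $\Vv$
and commutes with $\Gamma$.

Separability also gives $I=\bigoplus_{i<p}\bar z^{\,i}I^p$, and by completeness
$\Vv=\bigoplus_{i<p}z^i\varphi_z(\Vv)$. The component of $f$ with $i=0$ is
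$\varphi_z(U_zf)$. Hence $U_z$ also preserves $\Vv$ and commutes with $\Gamma$. By
\eqref{star}, the series
\[
f=1-2\Omega^*=\lim_{k\to\infty}U_z^kK
\]
lies in $\Vv$ and has weight one. Its constant term is $1$. If $\bar\Omega$ had
finite rank, Lemmas~\ref{Lwitt} and~\ref{Lweight}, with $t=z$, would give $f=0$.
\end{proof}

\section{Differential equations and the partition function per site}\label{main}

We now apply these propositions to $G_q$. The argument has three steps.

1) We assume that $G_q$ satisfies a differential equation over $\CC$. Such an
equation is a linear dependence between series with coefficients in $\QQ(q)$.
It can therefore be taken over $\QQ(q)$.

2) We choose a prime at which either $q-2$ is small or $q$ is large. From the
equation we derive a linear one, with coefficients in $T$, for a bounded series
whose reduction is known. The reduction is given by $\Omega$ in the first case
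and by $B$ in the second.

3) Lemma~\ref{Lrank} shows that this reduction has finite rank, in contradiction
with Proposition~\ref{PO} or Proposition~\ref{PB}.

\subsection{Integral values of $q$}

We begin with this case, since step 2) is immediate in it.

\begin{theorem}\label{Tint}
Let $q$ be an algebraic integer such that $q-2$ is not a unit; for example, let
$q$ be any rational integer other than $1$ and $3$. Then $G_q$ is not D-finite.
Moreover, $G_q$, $\log G_q$ and $G_q'/G_q$ are transcendental over $\CC(w)$.
\end{theorem}

\begin{proof}
Let $\KK$ be the completion of $\QQ(q)$ at a prime dividing $q-2$. Define $b$ by
the left side of \eqref{onsager} with $G_q$ in place of $G_2$, and regard it as a
series in $s$. By Lemma~\ref{LG}, its coefficients are polynomials in $q$ over
$\ZZ$. Hence they are integral in $\KK$, and $\bar b=\bar\Omega(s^2)$.

D-finite series are closed under products and under algebraic substitutions
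\cite{Sta}. If $G_q$ were D-finite, $b$ would be D-finite in $s$. Then
Lemma~\ref{Lrank}, with $x=s$, would contradict Proposition~\ref{PO}.

If $G_q'/G_q$ were algebraic, all derivatives of $G_q$ would lie in
$G_q\cdot\CC(w,G_q'/G_q)$. This space has finite dimension over $\CC(w)$, so $G_q$
would be D-finite. Thus $G_q'/G_q$ is transcendental, and therefore so are $G_q$
and $\log G_q$.
\end{proof}

\subsection{Non-integral values of $q$}

\begin{theorem}\label{Tnon}
Let $q$ be a complex number that is not an algebraic integer. Then the free energy
$\log G_q$ is differentially transcendental over $\CC(w)$. The same is true of
$G_q$ and of $G_q'/G_q$.
\end{theorem}

\begin{proof}
If one of the three functions is differentially algebraic, then so are the other
two. Suppose that
\begin{equation}\label{ADE}
\Phi(w,G_q,DG_q,\dots,D^rG_q)=0,\qquad 0\ne\Phi\in\ZZ[q][w,Y_0,\dots,Y_r].
\end{equation}
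If $q$ is transcendental, then \eqref{ADE} is an identity in an indeterminate
$q$. We may specialize it to a non-integral rational number at which $\Phi$
remains nonzero. So it suffices to treat algebraic $q$.

Let $\eps=q^{-1/2}$. As $q$ is not an algebraic integer, the field $\QQ(\eps)$ has
a completion $\KK$, finite over some $\QQ_p$, in which $0<|\eps|<1$. We pass to the
variable $x=w/\eps$ of \eqref{vars}; this does not change $D$. Among the nonzero
$\Phi\in\KK[x,Y_0,\dots,Y_r]$ with $\Phi(x,G,\dots,D^rG)=0$, choose one of least
total degree in the $Y_i$. That degree is positive, and by minimality the series
\[
A_i=\frac{\partial\Phi}{\partial Y_i}(x,G,\dots,D^rG),\qquad 0\le i\le r,
\]
are not all zero.

Put $\delta(n)=\sqrt{2n+1}-1$. This function is increasing and concave, with
$\delta(0)=0$ and $\delta(n_L)=2L$. Also $\delta(n+m)-\delta(n)\to0$ as
$n\to\infty$, for each fixed $m$. Let $\Aa\subset T$ be the set of series
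$f=\sum f_nx^n$ for which
\[
\|f\|:=\sup_n|f_n|\,|\eps|^{-\delta(n)}<\infty .
\]
Since $\delta$ is subadditive, $\Aa$ is a ring. It contains $\KK[x]$ and is stable
under $D$. The inequality $e\le d+\frac12d^2$ is equivalent to $d\ge\delta(e)$.
Hence $G\in\Aa$ by Lemma~\ref{LG}, and so $A_i\in\Aa$.

Fix a nonprincipal ultrafilter on the set of integers $L=p,p^2,p^3,\dots$, and
write $\lim_L$ for the limit along it. For $f\in\Aa$ define
\[
\ell(f)=\sum_{m\in\ZZ}\Bigl(\lim_L\,\eps^{-2L}f_{n_L+m}\Bigr)x^m .
\]
We have $|\eps^{-2L}f_{n_L+m}|\le\|f\|\,|\eps|^{\delta(n_L+m)-\delta(n_L)}$, and the
right side tends to $\|f\|$. Since $\KK$ is locally compact, the limits exist and
are bounded by $\|f\|$. Thus $\ell:\Aa\to\Bb$ is a $\KK$-linear map. It vanishes on
polynomials. It commutes with $D$, because $n_L\to0$ in $\ZZ_p$.

We claim that $\ell$ is a derivation:
\begin{equation}\label{leibniz}
\ell(fh)=f\,\ell(h)+h\,\ell(f),\qquad f,h\in\Aa .
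\end{equation}
Fix $m\in\ZZ$ and $M\ge1$, and let $n=n_L+m>2M$. In the sum
$\eps^{-2L}\sum_if_ih_{n-i}$, consider the terms with $M\le i\le n-M$. By
concavity, each of them has absolute value at most
\[
\|f\|\,\|h\|\,|\eps|^{\delta(M)+\delta(n-M)-\delta(n_L)},
\]
and this bound tends to $\|f\|\,\|h\|\,|\eps|^{\delta(M)}$ as $L\to\infty$. The sum
of the other $2M$ terms has the limit
\[
\sum_{i=0}^{M-1}\bigl(f_i\,\ell(h)_{m-i}+h_i\,\ell(f)_{m-i}\bigr).
\]
Using the ultrametric inequality and letting $M\to\infty$, we obtain the
coefficient of $x^m$ in \eqref{leibniz}.

Now apply $\ell$ to the identity $\Phi(x,G,\dots,D^rG)=0$. With $b=\ell(G)$, we get
\[
\sum_{i=0}^rA_i\,D^ib=0 .
\]
By Lemma~\ref{Lcorner}, for fixed $m$ and large $L$ the number
$\eps^{-2L}g_{n_L+m}(\eps)$ is integral in $\KK$. It is congruent modulo $\eps$ to
the coefficient of $x^m$ in $B(x^{-2})$. Both properties pass to the limit, so $b$
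has integral coefficients and $\bar b=\bar B(x^{-2})$. Lemma~\ref{Lrank}, applied
with the last nonzero $A_i$ as leading coefficient, shows that $\bar B$ has finite
rank. This contradicts Proposition~\ref{PB}.
\end{proof}

Linearizing an algebraic differential equation along a power series solution goes
back to Hurwitz \cite{Hur}. The map $\ell$ is a $p$-adic analogue of the
derivations that extract the asymptotics of factorially divergent series, such as
\'Ecalle's alien derivatives and the map studied in \cite{Bor}.

\section{Conclusions and future directions}

Theorem~\ref{Tnon} shows that the free energy of the isotropic random-cluster
model on the square lattice can be differentially algebraic only when $q$ is an
algebraic integer. Together with Theorem~\ref{Tint}, it shows that the partition
function per site can be D-finite only when $q-2$ is a unit. Neither exception can
simply be dropped: $\log G_2$ is D-finite, and $G_1=(1+w)^2$.

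For integers $q\ge3$ our method does not decide whether the free energy is
differentially algebraic, and for $q=3$ it gives no information on $G_q$ either.
The last proof used only the decay of the coefficients and the reduction of the
droplet series. It should therefore apply to other lattices, once the analogue of
Proposition~\ref{PB} is known for their corners. On the cubic lattice the corners
are plane partitions. Their generating function is not modular, so a different
argument would be needed there.

\end{document}
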